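\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\re}{\mathrm{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Factorizable maps in dimension four and the Connes embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite factor $M$ with separable predual is Connes embeddable if and only if every
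unital quantum channel on $M_4(\C)$ which factors through a matrix algebra over $M$ has the
asymptotic property of Haagerup and Musat. Consequently, in each dimension $n\geq 4$ there are
factorizable channels which are not limits of channels with finite dimensional ancillas. We also
show that channels requiring an ancilla of type II$_1$ exist in each dimension $n\geq 3$, and this
range is optimal. Whether the asymptotic property can fail in dimension three remains open.
\end{abstract}

\maketitle

\section{Introduction}

A unital completely positive trace-preserving map on $M_n(\C)$ is called a unital quantum channel,
or a UCPT$(n)$-map. By \cite[Theorem 2.2]{HM11}, it is factorizable in the sense of
Anantharaman-Delaroche \cite{AD} precisely when it has the form
\begin{equation}\label{eq:Tu}
T_u(x)=(\id_n\otimes\tau)\big(u^*(x\otimes 1_N)u\big),\qquad x\in M_n(\C),
\end{equation}
for a tracial von Neumann algebra $(N,\tau)$ and a unitary $u\in M_n(N)$. One then says that the map
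has an exact factorization through $M_n(\C)\otimes N$, or that $N$ is an \emph{ancilla} for it.
Let $\cR^\omega$ be an ultrapower of the hyperfinite II$_1$-factor $\cR$, and let
$S_k(x)=\tau_k(x)1_k$ on $M_k(\C)$. Haagerup and Musat \cite[Theorem 3.6]{HM15} showed that three
conditions on a factorizable UCPT$(n)$-map $T$ are equivalent:
\begin{enumerate}
\item[(a)] $T$ has an ancilla which embeds into $\cR^\omega$;
\item[(b)] $T$ is a limit of UCPT$(n)$-maps whose ancillas are full matrix algebras;
\item[(c)] $\lim_{k\to\infty}d_\cb\big(T\otimes S_k,\conv(\Aut(M_n(\C)\otimes M_k(\C)))\big)=0$.
\end{enumerate}
When they hold, we say that $T$ has the \emph{asymptotic property}. The main theorem of that paper
\cite[Theorem 3.7]{HM15} states that the Connes embedding problem \cite{Con} has a positive answer
if and only if all factorizable maps, in all dimensions $n\geq3$, have this property. Its proof
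relies on work of Kirchberg \cite{Ki} and of Dykema and Juschenko \cite{DJ}, and gives no control
over the dimension.

Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY} have since answered Connes' question in the
negative, so the asymptotic property fails in some dimension. It does not fail in dimension two,
where every unital channel is a mixture of automorphisms \cite{Ku} and has $M_4(\C)$ as an ancilla
\cite{MP}. Recently Gao, Yu and Zhi \cite{GYZ} found eight projections whose second moments cannot
be approximated by matrices. Together with the passage from $m$ projections to $2m+1$ unitaries in
\cite[Proposition 3.2]{MR}, this produces a counterexample in dimension $17$, which is the smallest
dimension that we can read off from the literature. A related question is whether an infinite
dimensional ancilla can be necessary for an exact factorization. Musat and R{\o}rdam \cite{MR}
proved that this happens for $n\geq 11$, and Mori \cite{Mo} lowered the bound to $n\geq 8$; see the
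survey \cite{Mu}.

Our main result, Theorem \ref{thm:main}, says that the single dimension $n=4$ suffices in the theorem
of Haagerup and Musat, and that it suffices for each factor separately. Namely, a finite factor $M$
with separable predual embeds into $\cR^\omega$ if and only if every UCPT$(4)$-map with an ancilla of
the form $M_q(M)$ has the asymptotic property. It follows that the property fails in every dimension
$n\geq4$ (Corollary \ref{cor:main}). We have not been able to decide the one remaining case, $n=3$.
The related question, however, is settled completely in Section 2, where we give an explicit
UCPT$(3)$-map which has the asymptotic property and all of whose ancillas are of type II$_1$.

The proof of the main result occupies Sections 3--5. In Section 3 we observe that a unitary close to
a diagonal one carries out one multiplication in each pair of opposite off-diagonal entries. The six
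pairs of a $4\times4$ matrix are enough to encode three unitaries $a,b,y$, one relation between $a$
and $b$, and the solution $w$ of a linear equation. In Section 4 the relation is used to force $a$
and $b$ to be, essentially, the cyclic shift and a M\"obius transform of the clock matrix of order $q$.
Kronecker's theorem then allows us to choose the parameters so that $\tau(wa^*w)$ approximates
a prescribed quadratic form in arbitrarily many matrix entries of $ay$. In Section 5 this is combined
with Kirchberg's criterion for embeddability.

Several ideas are borrowed. Linear relations are read off from second moments as in \cite{MR} and
\cite{Mo}, and the determinant obstruction in Section 2 is of the kind used in \cite{Mo}. The plan of
forcing a large matrix algebra with a bounded number of moments, and of storing a large problem in
the coordinates so obtained, is found in \cite{GYZ} and, in a group theoretic form, in the work of
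Fu, Miller and Slofstra \cite{FMS}. Our encoding is different, and we use no result from these two papers.

All tracial von Neumann algebras below come with a normal faithful tracial state, denoted by $\tau$,
and $\tau_k$ is the normalized trace on $M_k(\C)$. We put $\|x\|_2=\tau(x^*x)^{1/2}$ and
$\|x\|_1=\tau(|x|)$. The \emph{Gram matrix} of a finite family $(x_i)$ is $(\tau(x_i^*x_j))_{i,j}$.
The unit circle is $\T$, and $\arg$ takes values in $(-\pi,\pi]$.

\section{A factorizable map in dimension three which requires an ancilla of type II$_1$}

We first record how the map \eqref{eq:Tu} depends on $u$. Let $(e_{ij})$ be the matrix units in
$M_n(\C)$.

\begin{lemma}\label{lem:gram}
Let $u=(u_{ij})\in M_m(N)$ be a unitary.
\begin{enumerate}
\item The map $T_u$ and the Gram matrix of the entries of $u$ determine each other linearly. In
particular, if $T_u=T_v$, then the entries of $v$ satisfy every linear relation which the entries of
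$u$ satisfy.
\item If $n\geq m$, then every ancilla for $T_{u\oplus 1_{n-m}}$ is an ancilla for $T_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). We have $T_u(e_{ik})=\sum_{j,l}\tau(u_{ij}^*u_{kl})e_{jl}$, and the Gram matrix determines the
$2$-norm of each linear combination of the entries.

(2). If $T_{u\oplus1}=T_v$, then $v=v'\oplus v''$ by (1). The block $v'$ is a unitary whose entries
have the same Gram matrix as those of $u$.
\end{proof}

For $\lambda\in\T$ define $\Phi_\lambda(x)=\sum_{i=1}^5k_i^*xk_i$ on $M_3(\C)$, where
\begin{gather*}
k_1=\tfrac15(4e_{12}+3e_{21}),\qquad k_2=\tfrac15(3e_{13}+4e_{31}),\\
k_3=\tfrac{12}{25}e_{22},\qquad k_4=\tfrac{12}{25}e_{33},\qquad
k_5=-\tfrac1{25}(16\lambda e_{23}+9e_{32}).
\end{gather*}

\begin{theorem}\label{thm:three}
Let $\lambda\in\T\setminus\{1,-1\}$. A tracial von Neumann algebra $N$ is an ancilla for
$\Phi_\lambda$ if and only if it contains unitaries $a,b$ with $ab=\lambda ba$.
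\end{theorem}

\begin{proof}
Consider the orthogonal matrix
\[
O=\frac1{25}\begin{pmatrix}0&20&15\\15&12&-16\\20&-9&12\end{pmatrix}.
\]
Suppose that $ab=\lambda ba$, and put $D=\diag(1,a,b)$. Then
\[
u:=D(O\otimes1)D=k_1\otimes a+k_2\otimes b+k_3\otimes a^2+k_4\otimes b^2+k_5\otimes ba
\]
is unitary. Conjugation by $a$ and by $b$ shows that $\tau(a^ib^j)=0$ unless
$\lambda^i=\lambda^j=1$. Since $\lambda^2\neq1$, the elements $a,b,a^2,b^2,ba$ are orthonormal, and so
$T_u=\Phi_\lambda$.

Such a pair $a,b$ exists in $\cR$ for every $\lambda$. Hence, if $\Phi_\lambda=T_v$ for a unitary
$v\in M_3(N)$, Lemma \ref{lem:gram} gives $\|v_{21}\|_2=3/5$, $\|v_{31}\|_2=4/5$ and
\begin{equation}\label{eq:three}
v_{11}=0,\qquad 3v_{12}=4v_{21},\qquad 4v_{13}=3v_{31},\qquad 9v_{23}=16\lambda v_{32}.
\end{equation}
Put $s=v_{21}$ and $t=v_{31}$. From the first column and the first row of $v$ we get
\[
s^*s+t^*t=1,\qquad \tfrac{16}{9}ss^*+\tfrac{9}{16}tt^*=1.
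\]
Let $\sigma_s$ be the variance $\tau((s^*s)^2)-\tau(s^*s)^2$ of $s^*s$, which is also the variance of
$ss^*$, and define $\sigma_t$ likewise. The two identities yield $\sigma_s=\sigma_t$ and
$(16/9)^2\sigma_s=(9/16)^2\sigma_t$, so both variances vanish. Thus $s=\frac35a$ and $t=\frac45b$
for some unitaries $a,b\in N$.

With $D=\diag(1,a,b)$, the unitary $v'=D^*vD^*$ has the same first row and first column as $O$. The
other rows and columns are orthogonal to these, which means that $3v'_{2j}+4v'_{3j}=0$ and
$4v'_{i2}+3v'_{i3}=0$ for $i,j\in\{2,3\}$. Therefore $v'_{ij}=O_{ij}\,y$ for $i,j\in\{2,3\}$ and a
single $y\in N$. The second column has length one, so $y$ is unitary. The last relation in
\eqref{eq:three} now reads $ayb=\lambda bya$. Hence $(ay)(by)=\lambda(by)(ay)$.
\end{proof}

\begin{cor}\label{cor:three}
Let $n\geq2$. There is a UCPT$(n)$-map which has the asymptotic property, and all of whose ancillas
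are of type II$_1$, if and only if $n\geq3$. The set of UCPT$(n)$-maps with a finite dimensional
ancilla is closed if and only if $n=2$.
\end{cor}

\begin{proof}
For $n=2$, every unital channel has the ancilla $M_4(\C)$ by \cite{MP}. Let $n\geq3$, choose
$\lambda\in\T$ which is not a root of unity, and write $\Phi_\lambda=T_u$ with $u\in M_3(\cR)$. Then
$T=T_{u\oplus1_{n-3}}$ satisfies (a), and hence (b). By Lemma \ref{lem:gram} and Theorem
\ref{thm:three}, each ancilla $N$ for $T$ contains unitaries with $ab=\lambda ba$. In a unital
representation of $N$ on $\C^k$, taking determinants would give $\lambda^k=1$. So $N$ has no such
representation, and thus no summand of type I.
\end{proof}

\section{Unitaries close to a diagonal unitary}

Let $P$ be a set of ordered pairs which contains exactly one of $(i,j)$ and $(j,i)$ for all
$1\leq i<j\leq n$. For a tuple $g=(g_1,\dots,g_n)$ of unitaries and $p=(i,j)\in P$, set
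\[
r^g_p(x)=g_jx^*g_i .
\]
If a unitary is close to $\diag(g)$ and has $x$ in position $(i,j)$, then to first order it has
$-r_p^g(x)$ in position $(j,i)$. The next lemma shows that enough of this survives an approximation
of the Gram matrix, although the approximating entries are controlled only in $2$-norm.

\begin{lemma}\label{lem:tangent}
Assume that every UCPT$(n)$-map with ancilla $N$ has the asymptotic property. Let
$g_1=1,g_2,\dots,g_n$ be unitaries in $N$, and let $x_p\in N$, $p\in P$. Then there is a sequence of
matrix algebras, indexed by $\nu$, containing unitaries $h_1=1,h_2,\dots,h_n$ and elements
$t_p,t'_p$ $(p\in P)$, all depending on $\nu$, such that as $\nu\to\infty$,
\begin{enumerate}
\item the Gram matrix of the family $(h_i,t_p,t'_p)$ converges to that of $(g_i,x_p,r_p^g(x_p))$;
\item $\|t_p-z\|_2-\|t'_p-r^h_p(z)\|_2\to0$, for each $p\in P$ and each sequence $z=z(\nu)$ in these
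algebras which is bounded in operator norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a skew-adjoint $X\in M_n(N)$ by $X_{ii}=0$ and by $X_{ij}=x_pg_j^*$, $X_{ji}=-g_jx_p^*$ for
$p=(i,j)\in P$. Put $\varepsilon=1/\nu$ and $u=\exp(\varepsilon X)\diag(g)$. Up to errors of norm
$O(\varepsilon^2)$,
\[
u_{ii}=g_i,\qquad u_{ij}=\varepsilon x_p,\qquad u_{ji}=-\varepsilon r_p^g(x_p).
\]
By (b) and Lemma \ref{lem:gram}, there is a unitary $v\in M_n(M_k(\C))$, for some $k=k(\nu)$, such
that the Gram matrices of the entries of $u$ and of $v$ differ entrywise by at most $\varepsilon^3$.
In particular, $\|v_{ij}\|_2=O(\varepsilon)$ when $i\neq j$. Write $v_{ii}=h_i|v_{ii}|$ with $h_i$
unitary. Multiplying all entries of $v$ on the left by $h_1^*$ does not affect their Gram matrix, so
we may assume that $h_1=1$. We have
\begin{equation}\label{eq:polar}
\|v_{ii}-h_i\|_2^2\leq\tau(1-|v_{ii}|^2)=\sum_{l\neq i}\|v_{li}\|_2^2=O(\varepsilon^2).
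\end{equation}
Thus (1) holds with $t_p=v_{ij}/\varepsilon$ and $t'_p=-v_{ji}/\varepsilon$.

Since $\sum_lv_{jl}v_{il}^*=0$, the Cauchy--Schwarz inequality and \eqref{eq:polar} give
$\|v_{ji}h_i^*+h_jv_{ij}^*\|_1=O(\varepsilon^2)$, that is,
\[
\|t'_p-r^h_p(t_p)\|_1=O(\varepsilon).
\]
For a norm bounded sequence $z$ it follows that
\[
\re\,\tau(r_p^h(z)^*t'_p)=\re\,\tau(r_p^h(z)^*r_p^h(t_p))+o(1)=\re\,\tau(z^*t_p)+o(1).
\]
Moreover $\|r^h_p(z)\|_2=\|z\|_2$, while $\|t_p\|_2$ and $\|t'_p\|_2$ both tend to $\|x_p\|_2$ by
(1). Expanding the squares, we obtain $\|t_p-z\|_2^2-\|t'_p-r_p^h(z)\|_2^2\to0$, which implies (2).
\end{proof}

For unitaries $a,b,y$ and $0<\rho<1$, define
\begin{equation}\label{eq:W}
W_\rho(a,b,y)=(1-\rho)\sum_{m=0}^\infty\rho^m\,b^m\,a(1-b^*)(y-b)\,a^{-m}.
\end{equation}
The element $w=W_\rho(a,b,y)$ has norm at most $4$, and satisfies
\begin{equation}\label{eq:stein}
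w=\rho\,bwa^*+(1-\rho)\big(a(1-b^*)y-ab+a\big).
\end{equation}

\begin{prop}\label{prop:twin}
Assume that every UCPT$(4)$-map with ancilla $N$ has the asymptotic property. Let $0<\rho<1$ and
$\gamma_1,\dots,\gamma_4\in\C$, and let $a,b,y\in N$ be unitaries such that
\begin{equation}\label{eq:rel}
b(\gamma_1a+\gamma_2ab)=\gamma_3a+\gamma_4ab .
\end{equation}
Then some tracial ultraproduct of matrix algebras contains unitaries $\tilde a,\tilde b,\tilde y$,
such that $\tilde a,\tilde b$ satisfy \eqref{eq:rel} and
\[
\tau(\tilde b)=\tau(b),\qquad\|\tilde y-\tilde b\|_2=\|y-b\|_2,\qquad
\tau(\tilde w\tilde a^*\tilde w)=\tau(wa^*w),
\]
where $w=W_\rho(a,b,y)$ and $\tilde w=W_\rho(\tilde a,\tilde b,\tilde y)$.
\end{prop}

\begin{proof}
Put $g=(1,b,a,y)$ and $f=\gamma_1a+\gamma_2ab$. We use Lemma \ref{lem:tangent} with the following six
pairs and elements, where $x'_p=r^g_p(x_p)$:
\[
\begin{array}{c|cccccc}
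p&(2,3)&(1,4)&(4,2)&(4,3)&(1,3)&(1,2)\\ \hline
x_p&1&f&yf^*&1-b&w&aw^*\\
x'_p&ab&yf^*&bf&a(1-b^*)y&aw^*&bwa^*
\end{array}
\]
For arbitrary unitaries $a,b,y$, the table and \eqref{eq:stein} give the linear relations
\begin{gather}
x_{23}=g_1,\qquad x_{14}=\gamma_1g_3+\gamma_2x'_{23},\qquad x_{42}=x'_{14},\qquad
x_{43}=g_1-g_2,\label{eq:lin1}\\
x_{12}=x'_{13},\qquad x_{13}=\rho x'_{12}+(1-\rho)(x'_{43}-x'_{23}+g_3).\label{eq:lin2}
\end{gather}
Let $h_i,t_p,t'_p$ be as in the lemma. By its part (1), they satisfy \eqref{eq:lin1} and
\eqref{eq:lin2} up to errors which tend to zero in $2$-norm. Let $z_p$ and $z'_p=r^h_p(z_p)$ be the
entries of the table computed from $h$ instead of $g$. These sequences are norm bounded and,
together with $h$, satisfy \eqref{eq:lin1} and \eqref{eq:lin2} exactly. Put
$\delta_p=\|t_p-z_p\|_2$ and $\delta'_p=\|t'_p-z'_p\|_2$. Part (2) of the lemma says that
$\delta_p-\delta'_p\to0$.

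Reading \eqref{eq:lin1} from left to right, we see that $\delta_p\to0$ and $\delta'_p\to0$ for the
first four pairs in the table. Then \eqref{eq:lin2} gives
\[
\delta_{13}\leq\rho\delta'_{12}+o(1)=\rho\delta_{12}+o(1)\leq\rho\delta'_{13}+o(1)
=\rho\delta_{13}+o(1).
\]
As $\rho<1$, the same conclusion holds for the last two pairs. Hence the Gram matrix of
$(h_i,z_p,z'_p)$ converges to that of $(g_i,x_p,x'_p)$.

Let $\tilde b,\tilde a,\tilde y$ be the classes of $h_2,h_3,h_4$ in an ultraproduct along a free
ultrafilter. The series \eqref{eq:W} converges uniformly in norm, so the classes of $z_p,z'_p$ form
the table belonging to $(1,\tilde b,\tilde a,\tilde y)$. It remains to note that the Gram matrix
determines the four quantities
\[
\|x'_{42}-\gamma_3g_3-\gamma_4x'_{23}\|_2=0,\qquad\tau(g_1^*g_2),\qquad\|g_4-g_2\|_2,\qquad
\tau\big((x'_{13})^*x_{13}\big)=\tau(wa^*w).\qedhere
\]
\end{proof}

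\section{A M\"obius transform of the clock matrix}

Given $s>0$, $0\leq\alpha<1$ and an integer $q\geq2$, put
\[
\lambda=\exp(2\pi i/q),\qquad\mu=\exp(-2\pi s/q),\qquad\psi(z)=\frac{\mu-z}{1-\mu z}.
\]
The map $\psi$ is an involution of $\T$. For $j\in\Z$, let
\[
c_j=\exp\big(2\pi i(j+\alpha)/q\big),\qquad b_j=\psi(c_j).
\]
Let $(\xi_j)_{j\in\Z_q}$ be the standard basis of $\C^q$, and define unitaries $A,B\in M_q(\C)$ by
$A\xi_j=\xi_{j+1}$ and $B\xi_j=b_j\xi_j$. The pair $(a,b)=(A,B)$ satisfies
\begin{equation}\label{eq:weyl}
\psi(b)\,a=\lambda\,a\,\psi(b).
\end{equation}
Multiplying by $1-\mu b$ on both sides, we see that \eqref{eq:weyl} is equivalent to
\[
b\big(\lambda\mu\,a(\mu-b)-a(1-\mu b)\big)=\lambda\,a(\mu-b)-\mu\,a(1-\mu b),
\]
which is a relation of the form \eqref{eq:rel}. Let $\Gamma_q=\{t\in\T:|\arg t|\leq\pi/q\}$.

\begin{lemma}\label{lem:rigid}
Let $a,b\in N$ be unitaries which satisfy \eqref{eq:weyl} and $\tau(b)=\tau_q(B)$. Then there is an
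identification $N=M_q(\C)\otimes N_0$ under which $b=B\otimes1$ and $a=A\otimes\beta$, for a unitary
$\beta\in N_0$ with spectrum in $\Gamma_q$.
\end{lemma}

\begin{proof}
Put $c=\psi(b)$. Since $a^*ca=\lambda c$, we have $\tau(c^m)=0$ unless $q$ divides $m$. From
$b=\psi(c)=\mu-(1-\mu^2)\sum_{m\geq1}\mu^{m-1}c^m$ we deduce that
\[
\tau(b)=\mu-(1-\mu^2)\mu^{q-1}\,\tau(\chi(c^q)),\qquad\text{where }\chi(z)=\frac{z}{1-\mu^qz}.
\]
The same formula applies to $B$, and $\psi(B)^q=c_0^q\,1$. Hence $\tau(\chi(c^q))=\chi(c_0^q)$. Now
$\chi$ maps $\T$ bijectively onto a circle, and a probability measure on a circle whose barycenter
lies on that circle is a point mass. Thus $c^q=c_0^q\,1$.

The spectral projections $E_j$ of $c$ at the points $c_j$, $j\in\Z_q$, therefore sum to $1$, and
$aE_ja^*=E_{j+1}$. The unitary $a^q$ commutes with $a$ and $c$, and by Borel functional calculus it
has a $q$-th root $\beta$ with the same property and with spectrum in $\Gamma_q$. Put $a_0=a\beta^*$.
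Then $a_0^q=1$, so the elements $a_0^jE_0a_0^{-k}$ are matrix units for a unital copy of $M_q(\C)$, in
which $a_0=A$ and $b=B$. Let $N_0$ be its relative commutant.
\end{proof}

For $j\in\Z$, set
\[
\theta_j=-\frac{s+i(j+\alpha)}{s-i(j+\alpha)}\in\T.
\]
A direct computation shows that, for fixed $s,\alpha,j$ and $q\to\infty$,
\begin{equation}\label{eq:limit}
b_j=-\frac{\sinh\big(\pi(s+i(j+\alpha))/q\big)}{\sinh\big(\pi(s-i(j+\alpha))/q\big)}
=\theta_j\big(1+O(q^{-2})\big).
\end{equation}
We shall repeatedly use that $|1-rz|\geq|1-z|/2$ for $z\in\T$ and $0\leq r\leq1$. For instance, since
$1-\psi(z)=(1-\mu)(1+z)/(1-\mu z)$, it gives
\begin{equation}\label{eq:decay}
|1-b_j|\leq2(1-\mu)\Big|\cot\frac{\pi(j+\alpha)}q\Big|\leq\frac{4s}{|j+\alpha|},
\qquad 0<|j+\alpha|\leq q/2 .
\end{equation}

For the rest of this section we fix a symmetric matrix $E=(E_{lm})\in M_L(\C)$ with entries in $\T$.
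We use Kronecker's theorem in two forms. If $\omega_1,\dots,\omega_r\in\R$ are linearly independent
over $\mathbb Q$, then every point of $\T^r$ is a limit point of $(\exp(is\omega_j))_j$ as
$s\to\infty$ in $\R$. If $z_1,\dots,z_r\in\T$ are multiplicatively independent, then every point of
$\T^r$ is a limit point of $(z_j^q)_j$ as $q\to\infty$ in $\mathbb N$.

\begin{lemma}\label{lem:phases}
There are $s>0$, $0<\alpha<1$ and distinct integers $j_1,\dots,j_L$ such that
\begin{enumerate}
\item the numbers $\theta_j$, $j\in\Z$, are multiplicatively independent;
\item $|\theta_{j_l}+1|<1/L$ and $|\theta_{j_l-1}+1|<1/L$, for all $l$;
\item $|\theta_{j_m}^{\,j_l}\theta_{j_l}^{\,j_m}+E_{lm}|<1/L$, for all $l,m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f(x)=\pi+2\arctan x$ and $F(x,x')=xf(x')+x'f(x)$. For $\alpha=0$ we have
\[
\theta_j=\exp(if(j/s)),\qquad|\theta_j+1|\leq2|j|/s,\qquad
\theta_{j'}^{\,j}\theta_j^{\,j'}=\exp\big(isF(j/s,j'/s)\big).
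\]
The real analytic functions $2\pi x_l$ and $F(x_l,x_m)$, $1\leq l\leq m\leq L$, on $\R^L$ are linearly
independent. Indeed, for $l<m$ the operator $\partial_l\partial_m$ annihilates all of them except
$F(x_l,x_m)$, which it sends to $f'(x_l)+f'(x_m)>0$, and the remaining functions $2\pi x_l$ and
$2x_lf(x_l)$ are clearly independent. Each nontrivial rational combination thus vanishes only on a null
set. So we can fix $x_1,\dots,x_L\in(0,1/(4L))$ for which the values of these functions are linearly
independent over $\mathbb Q$. The $x_l$ are then distinct.

By Kronecker's theorem there is a sequence of numbers $s\to\infty$, with integers $j_l=j_l(s)$,
such that $sx_l-j_l\to0$ and $\exp(isF(x_l,x_m))\to-E_{lm}$. Since $F$ is Lipschitz on bounded sets,
$sF(j_l/s,j_m/s)-sF(x_l,x_m)\to0$. Hence for a sufficiently large $s$ in the sequence, the $j_l$ are
distinct, and (2) and (3) hold for $\alpha=0$. By continuity they hold for all small $\alpha>0$.

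As functions of $\alpha$, the $\theta_j$ are rational, with zeros $-j+is$ and poles $-j-is$, and all
these points are distinct. So a nontrivial finite product of integer powers of the $\theta_j$ is
nonconstant, and equals $1$ for only finitely many $\alpha$. Thus (1) excludes only countably many
values of $\alpha$.
\end{proof}

Fix $s,\alpha,j_1,\dots,j_L$ as in the lemma. For $0<\rho<1$ and $j,k\in\Z_q$, define
\[
\varphi_{jk}(t)=\frac{(1-\rho)(1-\bar b_{j-1})}{1-\rho\,b_j\lambda^{-k}\bar t},\qquad t\in\Gamma_q .
\]
Note that $|\varphi_{jk}(t)|\leq|1-b_{j-1}|\leq2$. The next lemma chooses $q$ so that these functions
single out one index pair for each $j_l$.

\begin{lemma}\label{lem:select}
There are $\varepsilon>0$, an infinite set $Q\subseteq\mathbb N$ and, for each $q\in Q$, distinct
$k_1,\dots,k_L\in\Z_q$, such that the following hold with $\rho=1-\varepsilon/q$ and
$\Sigma=\{(j_l,k_l):1\leq l\leq L\}\subseteq\Z_q\times\Z_q$.
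\begin{enumerate}
\item $\lambda^{k_l}\to\theta_{j_l}$ and $\varphi_{j_lk_l}(1)\to1-\bar\theta_{j_l-1}$, as $q\to\infty$ in $Q$.
\item $\sum_{(j,k)\notin\Sigma}|\varphi_{jk}(t)|^2\leq6$, for all $q\in Q$ and $t\in\Gamma_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $d\geq64s^2$ with $d\geq|j_l|$ for all $l$, and let $I=\{-d,\dots,d\}$. For
$q>2d+1$ we regard $I$ as a subset of $\Z_q$. If $j\in\Z_q\setminus I$, then the representative
$j'$ of $j-1$ with $|j'+\alpha|\leq q/2$ satisfies $j'\geq d$ or $j'\leq-d-2$. By \eqref{eq:decay},
\begin{equation}\label{eq:tail}
\sum_{j\in\Z_q\setminus I}|1-b_{j-1}|^2\leq32s^2\sum_{m\geq d}m^{-2}\leq1,\qquad\text{so}\qquad
\sum_{j\in\Z_q}|1-b_{j-1}|^2\leq8d+5 .
\end{equation}

Let $I_0=I\setminus\{j_1,\dots,j_L\}$. Put $\zeta_{j_l}=1$, and choose distinct points
$\zeta_j\in\T$ for $j\in I_0$. Choose $0<\sigma<1$ such that the arc distance between any two of the
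latter exceeds $3\sigma$, and then $0<\varepsilon<1$ such that
\begin{equation}\label{eq:eps}
3\pi^2\varepsilon^2\sigma^{-2}(8d+5)\leq1 .
\end{equation}
By \eqref{eq:limit}, $b_j^q=\theta_j^q(1+O(1/q))$. Hence Kronecker's theorem and Lemma
\ref{lem:phases} (1) provide an infinite set $Q$ along which $b_j^q\to\zeta_j$ for all $j\in I$. We
discard finitely many elements of $Q$ whenever necessary.

Since $b_{j_l}^q\to1$, we can choose $k_l$ with
\begin{equation}\label{eq:kl}
q\arg(b_{j_l}\lambda^{-k_l})\to0 .
\end{equation}
Then $\lambda^{k_l}\to\theta_{j_l}$, so the $k_l$ are distinct for large $q$. Also
$q(1-\rho\,b_{j_l}\lambda^{-k_l})\to\varepsilon=q(1-\rho)$. This proves (1).

To prove (2), fix $t\in\Gamma_q$ and put $\gamma_{jk}=q\arg(b_j\lambda^{-k}\bar t)$. Call $(j,k)$
\emph{resonant} if $|\gamma_{jk}|<\sigma$. Since $|1-\rho z|\geq|1-z|/2\geq|\arg z|/\pi$ on $\T$, the
pairs which are not resonant satisfy
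\[
|\varphi_{jk}(t)|\leq|1-b_{j-1}|\,\pi\varepsilon/|\gamma_{jk}|.
\]
For fixed $j$, the numbers $\gamma_{jk}$ are distinct and congruent modulo $2\pi$. So at most one
$k$ gives a resonant pair, and the sum of $\gamma_{jk}^{-2}$ over the other $k$ is at most
$2\sum_{m\geq0}(\sigma+2\pi m)^{-2}\leq3\sigma^{-2}$. By \eqref{eq:tail} and \eqref{eq:eps}, the
pairs which are not resonant contribute at most $1$ to the sum in (2).

The resonant pairs with $j\notin I$ also contribute at most $1$, by \eqref{eq:tail}. If $(j,k)$ is
resonant, then the arc distance from $b_j^q$ to $t^q$ is less than $\sigma$. For large $q$ this can
happen for at most one $j\in I_0$, which contributes at most $4$. Finally, if $k\neq k_l$, then
\eqref{eq:kl} and $|\arg t|\leq\pi/q$ give $|\gamma_{j_lk}|\geq\pi-o(1)>\sigma$, uniformly in $k$ and
$t$. So a resonant pair with $j=j_l$ belongs to $\Sigma$.
\end{proof}

The vectors $\eta_k=q^{-1/2}\sum_j\lambda^{-jk}\xi_j$, $k\in\Z_q$, form an orthonormal basis with
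$A\eta_k=\lambda^k\eta_k$. Each $x\in M_q(\C)\otimes N_0$ can be written uniquely as
$x=\sum_{j,k}\xi_j\eta_k^*\otimes x_{jk}$, with $x_{jk}\in N_0$. These coefficients satisfy
$\|x_{jk}\|\leq\|x\|$ and $\sum_{j,k}\|x_{jk}\|_2^2=q\|x\|_2^2$.

\begin{prop}\label{prop:estimate}
For all sufficiently large $q\in Q$ the following holds, with $\rho=1-\varepsilon/q$. Let $N_0$ be
any tracial von Neumann algebra, let $\beta\in N_0$ be a unitary with spectrum in $\Gamma_q$, and put
$a=A\otimes\beta$ and $b=B\otimes1$. Let $y\in M_q(\C)\otimes N_0$ be a unitary with
$q\|y-b\|_2^2\leq8L$, and set
\[
w=W_\rho(a,b,y),\qquad v_l=(ay)_{j_lk_l}\,\varphi_{j_lk_l}(\beta)\in N_0 .
\]
Then $\|v_l\|\leq2$ for all $l$, and
\[
\Big|q^2\,\tau(wa^*w)-\sum_{l,m=1}^LE_{lm}\,\tau(v_lv_m)\Big|\leq140\,L^{3/2}.
\]
\end{prop}

\begin{proof}
The bound on $\|v_l\|$ is clear. Put $z=a(y-b)$, so that $\sum_{j,k}\|z_{jk}\|_2^2\leq8L$. We have
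$a(1-b^*)(y-b)=(1-ab^*a^*)z$ and $AB^*A^*\xi_j=\bar b_{j-1}\xi_j$. Summing the geometric series
\eqref{eq:W}, we obtain $w_{jk}=z_{jk}\,\varphi_{jk}(\beta)$. Since
$\tau_q(\xi_j\eta_k^*A^*\xi_{j'}\eta_{k'}^*)=q^{-2}\lambda^{jk'+j'k-k}$, it follows that
\begin{equation}\label{eq:expand}
q^2\,\tau(wa^*w)=\sum_{(j,k)}\sum_{(j',k')}\lambda^{jk'+j'k-k}\,\tau(w_{jk}\beta^*w_{j'k'}).
\end{equation}

For $\Lambda\subseteq\Z_q\times\Z_q$, let
$\kappa(\Lambda)=\sup_{t\in\Gamma_q}\sum_{p\in\Lambda}|\varphi_p(t)|^2$. By the trace property,
\[
|\tau(w_p\beta^*w_{p'})|\leq\|\varphi_{p'}(\beta)z_p\|_2\,\|\varphi_p(\beta)z_{p'}\|_2 ,
\]
and $\sum_{p\in\Lambda}\|\varphi_p(\beta)x\|_2^2\leq\kappa(\Lambda)\|x\|_2^2$ for all $x\in N_0$. The
Cauchy--Schwarz inequality therefore gives
\[
\sum_{p\in\Lambda}\sum_{p'\in\Lambda'}|\tau(w_p\beta^*w_{p'})|
\leq8L\,\kappa(\Lambda)^{1/2}\kappa(\Lambda')^{1/2}.
\]
Here $\kappa(\Sigma)\leq4L$, while the complement of $\Sigma$ has $\kappa\leq6$ by Lemma
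\ref{lem:select}. Hence the terms of \eqref{eq:expand} outside $\Sigma\times\Sigma$ contribute at
most $8L(2\sqrt{24L}+6)\leq127L^{3/2}$ in absolute value.

Every coefficient of $ab=AB\otimes\beta$ has norm $q^{-1/2}$. Thus $\|w_{j_lk_l}-v_l\|\leq2q^{-1/2}$.
Also $\|\beta-1\|\leq\pi/q$, and by Lemma \ref{lem:select} (1),
\[
\lambda^{j_lk_m+j_mk_l-k_l}\to\theta_{j_m}^{\,j_l}\theta_{j_l}^{\,j_m}\bar\theta_{j_l}.
\]
By Lemma \ref{lem:phases}, this limit is within $2/L$ of $E_{lm}$. So the part of \eqref{eq:expand}
indexed by $\Sigma\times\Sigma$ differs from $\sum E_{lm}\tau(v_lv_m)$ by at most $8L+o(1)$, where the
error term does not depend on $N_0$, $\beta$ or $y$. The two estimates together prove the assertion.
\end{proof}

\section{The asymptotic property in dimension four}

For $E\in M_L(\C)$, let
\[
\val(E)=\sup\,\re\sum_{l,m=1}^LE_{lm}\,\tau_k(x_lx_m),
\]
where the supremum is over all $k\geq1$ and all contractions $x_1,\dots,x_L\in M_k(\C)$. Contractions
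in a tracial ultraproduct of matrix algebras lift to sequences of contractions, so they obey the same
upper bound.

\begin{prop}\label{prop:value}
Let $M$ be a tracial von Neumann algebra such that, for each $q\geq1$, every UCPT$(4)$-map with
ancilla $M_q(M)$ has the asymptotic property. Let $E\in M_L(\C)$ be symmetric with entries in $\T$.
Then for all unitaries $u_1,\dots,u_L\in M$,
\[
\re\sum_{l,m=1}^LE_{lm}\,\tau(u_lu_m)\leq\val(E)+72\,L^{3/2}.
\]
\end{prop}

\begin{proof}
We keep the notation of Section 4, and take $q\in Q$ large. In $M_q(\C)\otimes M$, put $a=A\otimes1$
and $b=B\otimes1$. The two orthonormal families $(AB\eta_{k_l})_l$ and $(\xi_{j_l})_l$ together span a
subspace $\mathcal H\subseteq\C^q$ of dimension at most $2L$. Choose a unitary $V\in M_q(\C)$ which is
the identity on $\mathcal H^\perp$ and maps $AB\eta_{k_l}$ to $\xi_{j_l}$ for each $l$. Define
unitaries
\[
U=\Big(1+\sum_{l=1}^L\xi_{j_l}\xi_{j_l}^*\otimes(u_l-1)\Big)(V\otimes1),\qquad y=a^*Uab .
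\]
The element $U-1$ has norm at most $2$ and is supported by the projection onto $\mathcal H$, tensored
with $1$. Hence $q\|y-b\|_2^2=q\|U-1\|_2^2\leq8L$. Moreover $(ay)_{j_lk_l}=u_l$. Thus Proposition
\ref{prop:estimate} applies, with $\beta=1$ and $v_l=\varphi_{j_lk_l}(1)u_l$. By Lemmas
\ref{lem:phases} (2) and \ref{lem:select} (1), we have $\|v_l-2u_l\|\leq1/L$ for large $q$. With
$w=W_\rho(a,b,y)$, we conclude that
\begin{equation}\label{eq:lower}
4\,\re\sum_{l,m}E_{lm}\,\tau(u_lu_m)\leq q^2\,\re\,\tau(wa^*w)+140L^{3/2}+4L .
\end{equation}

The pair $a,b$ satisfies \eqref{eq:weyl}, which has the form \eqref{eq:rel}. Let
$\tilde a,\tilde b,\tilde y,\tilde w$ be given by Proposition \ref{prop:twin}. By Lemma
\ref{lem:rigid}, the ultraproduct containing them can be written as $M_q(\C)\otimes N_0$, with
$\tilde a=A\otimes\beta$, $\tilde b=B\otimes1$ and the spectrum of $\beta$ contained in $\Gamma_q$.
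Since $q\|\tilde y-\tilde b\|_2^2\leq8L$, Proposition \ref{prop:estimate} applies once more. It
yields elements $\tilde v_l$ of the ultraproduct, of norm at most $2$, such that
\begin{align*}
q^2\,\re\,\tau(wa^*w)=q^2\,\re\,\tau(\tilde w\tilde a^*\tilde w)
&\leq\re\sum_{l,m}E_{lm}\,\tau(\tilde v_l\tilde v_m)+140L^{3/2}\\
&\leq4\,\val(E)+140L^{3/2}.
\end{align*}
Inserting this into \eqref{eq:lower} gives the result.
\end{proof}

We can now prove the main theorem. We need Kirchberg's criterion \cite[Proposition 4.6]{Ki}, of which
a detailed proof is given in \cite[Section 2]{Mu}: a finite factor with separable predual embeds into
$\cR^\omega$ if and only if the Gram matrix of each finite family of its unitaries is a limit of Gram
matrices of unitaries in the algebras $(M_k(\C),\tau_k)$.

\begin{theorem}\label{thm:main}
Let $n\geq4$, and let $M$ be a finite factor with separable predual. The following are equivalent.
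\begin{enumerate}
\item $M$ embeds into $\cR^\omega$.
\item For each $q\geq1$, every UCPT$(n)$-map with an exact factorization through
$M_n(\C)\otimes M_q(M)$ has the asymptotic property.
\end{enumerate}
\end{theorem}

\begin{proof}
If $M$ embeds into $\cR^\omega$, then so does $M_q(M)$, and (2) follows from condition (a).

Assume (2). By Lemma \ref{lem:gram} (2) and condition (a), statement (2) also holds for $n=4$, so
Proposition \ref{prop:value} applies to $M$. Suppose that (1) fails. Then there are unitaries
$u_1,\dots,u_p\in M$ whose Gram matrix lies outside the closure of the set of Gram matrices of
$p$-tuples of unitary matrices. This closure is convex, as one sees by taking direct sums. Hence
there are a Hermitian $H\in M_p(\C)$ and real numbers $h<h'$ such that
\[
\sum_{i,j}H_{ij}\,\tau(u_i^*u_j)=h',\qquad\text{while}\qquad
\sum_{i,j}H_{ij}\,\tau_k(v_i^*v_j)\leq h
\]
for all $k$ and all unitaries $v_1,\dots,v_p\in M_k(\C)$. After adding a multiple of the identity
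matrix and rescaling, we may assume that $H\geq0$ and $|H_{ij}|\leq1$. The Cauchy--Schwarz inequality
for the positive form defined by $H$ then gives $\re\sum H_{ij}\tau_k(x_ix'_j)\leq h$ for all
unitaries $x_i,x'_j\in M_k(\C)$. The same holds for contractions, as they are averages of unitaries.
Therefore the symmetric matrix
\[
G=\begin{pmatrix}0&H\\H^t&0\end{pmatrix}\in M_{2p}(\C)
\]
satisfies $\val(G)\leq2h$. On the other hand, $\sum G_{ij}\tau(\hat u_i\hat u_j)=2h'$ for the tuple
$\hat u=(u_1^*,\dots,u_p^*,u_1,\dots,u_p)$.

To obtain entries of modulus one, we use the standard device of repeating the variables and adding a
Hadamard pattern. Choose a symmetric matrix $G'$ with $|G_{ij}\pm G'_{ij}|=1$ for all $i,j$ and both
signs. Then $|G'_{ij}|\leq1$, so $\|G'\|\leq2p$. Let $K$ be a power of $2$, let $J_K$ be the
$K\times K$ matrix with all entries equal to $1$, and let $Z_K$ be the $K\times K$ tensor power of
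$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, which has norm $K^{1/2}$. The matrix
\[
E=G\otimes J_K+G'\otimes Z_K
\]
is symmetric of size $L=2pK$, and has entries in $\T$. Let $x_{i,r}$, for $1\leq i\leq2p$ and
$1\leq r\leq K$, be contractions in a tracial von Neumann algebra, and put
$\hat x_i=K^{-1}\sum_rx_{i,r}$. Then
\[
\Big|\sum E_{(i,r),(j,r')}\,\tau(x_{i,r}x_{j,r'})-K^2\sum G_{ij}\,\tau(\hat x_i\hat x_j)\Big|
\leq\|G'\otimes Z_K\|\,L\leq4p^2K^{3/2}.
\]
In particular, $\val(E)\leq2hK^2+4p^2K^{3/2}$. Applying Proposition \ref{prop:value} to the
unitaries $x_{i,r}=\hat u_i$, we arrive at
\[
2h'K^2\leq2hK^2+8p^2K^{3/2}+72(2pK)^{3/2}.
\]
This is false for large $K$, since $h'>h$.
\end{proof}

\begin{cor}\label{cor:main}
For every $n\geq4$ there is a factorizable UCPT$(n)$-map $T$ which has no ancilla embeddable into
$\cR^\omega$. For any such $T$ there is $\delta>0$ such that
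\[
d_\cb\big(T\otimes S,\conv(\Aut(M_n(\C)\otimes M_k(\C)))\big)\geq\delta
\]
for all $k\geq1$ and all UCPT$(k)$-maps $S$.
\end{cor}

\begin{proof}
By \cite{JNVWY}, some II$_1$-factor with separable predual does not embed into $\cR^\omega$. So $T$
exists by Theorem \ref{thm:main}. The maps satisfying (b) form a closed convex set which does not
contain $T$; let $\delta$ be the cb-distance from $T$ to this set. If
$V\in\conv(\Aut(M_n(\C)\otimes M_k(\C)))$, then $V_0(x)=(\id_n\otimes\tau_k)(V(x\otimes1_k))$ is a
convex combination of maps with ancilla $M_k(\C)$. Hence
$\delta\leq\|T-V_0\|_\cb\leq\|T\otimes S-V\|_\cb$.
\end{proof}

\begin{rem}
$(i)$ The least dimension in which the asymptotic property fails is now known to be $3$ or $4$, and
we do not know which. The proof of Proposition \ref{prop:twin} uses all four diagonal entries and all
six off-diagonal pairs. The relations \eqref{eq:three} show that a $3\times3$ unitary can force a
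large matrix algebra, but they leave no free unitary to play the role of $y$.

$(ii)$ The channels used in Section 3 are small perturbations of Schur multipliers, but they are not
Schur multipliers. Our results therefore give no new bound on the least number of unitaries whose
Gram matrix cannot be approximated by matrices, which is Problem 1.4 in \cite{Mo}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, \emph{On ergodic theorems for free group actions on
noncommutative spaces}, Probab. Theory Related Fields \textbf{135} (2006), 520--546.

\bibitem{Con} A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104}
(1976), 73--115.

\bibitem{DJ} K. Dykema and K. Juschenko, \emph{Matrices of unitary moments}, Math. Scand.
\textbf{109} (2011), 225--239.

\bibitem{FMS} H. Fu, C. A. Miller and W. Slofstra, \emph{The membership problem for constant-sized
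quantum correlations is undecidable}, arXiv:2101.11087.

\bibitem{GYZ} M. Gao, T. Yu and L. Zhi, \emph{Separating quantum models in the synchronous Tsirelson
problem}, arXiv:2612.09484.

\bibitem{HM11} U. Haagerup and M. Musat, \emph{Factorization and dilation problems for completely
positive maps on von Neumann algebras}, Comm. Math. Phys. \textbf{303} (2011), 555--594.

\bibitem{HM15} U. Haagerup and M. Musat, \emph{An asymptotic property of factorizable completely
positive maps and the Connes embedding problem}, Comm. Math. Phys. \textbf{338} (2015), 721--752.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen,
$\mathrm{MIP}^*=\mathrm{RE}$, arXiv:2001.04383.

\bibitem{Ki} E. Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group
$C^*$-algebras}, Invent. Math. \textbf{112} (1993), 449--489.

\bibitem{Ku} B. K\"ummerer, \emph{Markov dilations on the $2\times2$ matrices}, Lecture Notes in
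Math. \textbf{1132}, Springer, 1985, 312--323.

\bibitem{Mo} M. Mori, \emph{On the shape of correlation matrices for unitaries}, arXiv:2308.03345.

\bibitem{MP} A. M\"uller-Hermes and C. Perry, \emph{All unital qubit channels are $4$-noisy
operations}, arXiv:1802.01337.

\bibitem{Mu} M. Musat, \emph{The Connes--Kirchberg Problem and infinite-dimensional phenomena in
quantum information theory}, arXiv:2512.00432.

\bibitem{MR} M. Musat and M. R{\o}rdam, \emph{Non-closure of quantum correlation matrices and
factorizable channels that require infinite dimensional ancilla} (with an appendix by N. Ozawa),
Comm. Math. Phys. \textbf{375} (2020), 1761--1776.

\end{thebibliography}

\end{document}
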